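\documentclass[prl,twocolumn,amsmath]{revtex4}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{definition} \newtheorem{defi}{Definition}
\theoremstyle{plain} \newtheorem*{theo}{Theorem}
\newtheorem*{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark} \newtheorem*{side}{Proof}

\begin{document}

\title{On the loop law for the mean fluxes of fluctuating chemical networks through the theorems of the alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article the duality between chemical potentials and closed reaction loops
is extended from a single well-mixed steady state to averages over cells, space, time or molecular noise.
Each species can be homogeneous, fluctuate continuously, or be present in few copies.
Under mass action kinetics, a vector of nonzero mean fluxes is shown to be feasible if and only if
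it descends a potential that is linear in the species of the first kind, convex in those of the second
and arbitrary in those of the third.
Equivalently, it must contain no \emph{spreading} loop, a closed loop whose only effect is to split complexes into more extreme ones.
The usual loop law is the case without fluctuations, and it survives averaging exactly when a deficiency vanishes.
The theorem also determines all the fluxes that can be pumped in a closed nonlinear network by modulating the energies of its species.
On the computational side the criterion is a linear program, while bounds on the concentrations make the problem NP-hard.
As an example, fluctuations of ADP are shown to unlock one direction, and only one,
of an infeasible loop of {\it E. coli} metabolism.
\end{abstract}

\maketitle

\section*{Introduction}
The second law restricts the directions in which the reactions of a chemical network can run, however fast or slow they are.
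This makes it valuable in constraint-based models of metabolism,
where the stoichiometry is known at the genome scale and the kinetics is not \cite{orth}.
Energy balance analysis \cite{beard02,beard04} requires every flux to descend the chemical potentials,
which excludes closed reaction loops.
De Martino \cite{demartino} and Noor, Lewis and Milo \cite{noor} proved by linear duality
that the absence of loops is also sufficient.
This \emph{loop law} underlies the methods that detect and remove infeasible cycles \cite{schellenberger,counting}.
It is complemented by bounds on concentrations and affinities \cite{henry,liang}
and by a geometric theory of cycles and cocycles \cite{dalcengio}.
The law refers to one composition of a well-mixed system,
and its statistical basis was left as an open question in \cite{demartino}.

A measured flux, however, is an average: over the cells of a culture, the points of a vessel,
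the phases of an oscillation or the molecular noise.
Loopless flux vectors do not form a convex set,
and it has long been known that oscillating parameters can drive a cycle \cite{westerhoff}.
The general results in this direction mainly identify cases in which fluctuations have no effect.
By the no-pumping theorem, modulating the energies of the states of a unimolecular network at fixed barriers
produces no mean current \cite{rahav,chernyak,maes}.
Stochastic networks of deficiency zero have stationary distributions of Poisson form \cite{ack}
and dissipate on average like their deterministic counterparts, which can fail at positive deficiency \cite{polettini}.
Topological conditions have also been given under which diffusion equilibrates in reaction-diffusion systems \cite{avanzini}.
Which loops, then, stay forbidden in a general nonlinear network, and is their exclusion again \emph{sufficient}?

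In this article both questions are answered, for any choice of the fluctuating species and with arbitrary correlations among them.
The forbidden loops are those that spread the complexes, in a sense related to the convex order of probability theory \cite{strassen}.
Every pattern of directions that avoids them is realized by a mixture of at most $2N$ local states, $N$ being the number of reactions.
The theorem of \cite{demartino,noor} and the no-pumping theorem are special cases.
The closest mathematical antecedent is due to Blekherman et al.\ \cite{blekherman},
who showed that the logarithmic limit set of the moments of measures on the positive orthant
is the cone of convex functions of the exponents.
When all the species fluctuate continuously, the link between ensembles and convex potentials used below
is essentially a form of their result.
We need it with homogeneous and discrete species too, and as an exact identity, so a direct proof is given.
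The resulting criterion for mean fluxes is, to our knowledge, new.
In the following we prove the theorem, derive its dynamical and computational consequences, and work out two examples.

\section{Results}
Consider $N$ reversible reactions among $M$ species.
Reaction $i$ turns the complex $a_i\in\mathbb{N}^M$ into the complex $b_i\in\mathbb{N}^M$,
so that $b_i-a_i$ is the $i$th column of the stoichiometric matrix $\mathbb{S}$.
Species held by reservoirs are counted among the $M$ and exchange fluxes are not counted among the $N$,
so $\mathbb{S}{\bf v}=0$ is not imposed.
The species are divided into three classes, any of which can be empty:
the \emph{homogeneous} ones ($H$), whose chemical potential does not fluctuate;
the \emph{continuous} ones ($C$), whose chemical potential does;
and the \emph{discrete} ones ($D$), which are described by fluctuating copy numbers $n_\mu$.
Accordingly we write a complex as $y=(y^H,y^C,y^D)$.

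A local state is a pair $\omega=(g,n)$.
In units of $k_BT$, $g_\mu=g_\mu^\circ+\ln c_\mu$ for $\mu\in H\cup C$, where $c_\mu>0$ is the concentration,
and $g_\mu=g_\mu^\circ-\ln V$ for $\mu\in D$, where $V$ is the volume of the compartment.
The standard potentials $g_\mu^\circ$ are given and arbitrary.
The activity of a complex is
\begin{equation}
\label{act}
m_y(\omega)=e^{y\cdot g}\prod_{\mu\in D}n_\mu(n_\mu-1)\cdots(n_\mu-y_\mu+1).
\end{equation}
Under mass action kinetics with local detailed balance, reaction $i$ has forward rate $\kappa_i m_{a_i}$
and backward rate $\kappa_i m_{b_i}$, with a constant $\kappa_i$.
An enzyme whose level fluctuates is counted as a species that appears on both sides of its reaction.

An \emph{ensemble} is a probability distribution of local states in which $g_\mu$ is non-random for $\mu\in H\cup D$
and the mean activities $Z(y)=\langle m_y\rangle$ of the complexes of the network are finite.
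\begin{defi}[Feasibility on average]
\label{feas}
A flux vector ${\bf v}$ is feasible on average if there are a volume, an ensemble and constants $\kappa_i>0$ such that
\begin{equation}
\label{mean}
v_i=\kappa_i\,[Z(a_i)-Z(b_i)]\qquad\forall i.
\end{equation}
\end{defi}
We orient the reactions so that $v_i\geq0$, and we suppose for now that no flux is null
(reactions that are switched off are simply deleted).
Feasibility then amounts to $Z(a_i)>Z(b_i)$ for all $i$.
For $C=D=\emptyset$ this reads $(b_i-a_i)\cdot g<0$, which is the definition used in \cite{demartino}.
A \emph{closed loop} is a vector ${\bf k}\geq0$, ${\bf k}\neq0$, with $\mathbb{S}{\bf k}=0$.

Call $\hat y=(y^C,y^D)$ the \emph{reduced complex} of $y$.
Let $\mathcal{Y}$ be the set of the distinct reduced complexes of the network, and $K\leq2N$ their number.
For $z,w\in\mathcal{Y}$ we write $z\sim w$ if $z\neq w$ and $z^D=w^D$.
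The symbol $m_z$ stands for (\ref{act}) with the $H$ components of the complex set to zero.
\begin{defi}[Convex potential]
A convex potential for ${\bf v}$ is a function $\Phi(y)=h\cdot y^H+\phi_{\hat y}$,
with $h\in\mathbb{R}^H$ and $\phi\in\mathbb{R}^{\mathcal{Y}}$, such that
\begin{align}
\Phi(a_i)-\Phi(b_i)&>0 &&\forall i, \label{down}\\
\phi_w-\phi_z-\gamma_z\cdot(w^C-z^C)&>0 &&\forall z\sim w, \label{conv}
\end{align}
for some vectors $\gamma_z\in\mathbb{R}^C$.
\end{defi}
The inequalities (\ref{conv}) say that $\phi$ is strictly convex in the continuous species
at each fixed content of the discrete ones, $\gamma_z$ being the slope of a supporting plane at $z$.
\begin{defi}[Spreading loops]
A closed loop ${\bf k}$ is spreading if there are numbers $\pi_{zw}\geq0$, for $z\sim w$, such that
\begin{gather}
\sum_i k_i[f(\hat b_i)-f(\hat a_i)]=\sum_{z\sim w}\pi_{zw}[f(w)-f(z)], \label{spread}\\
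\sum_{w:\,w\sim z}\pi_{zw}(w-z)=0\qquad\forall z\in\mathcal{Y}, \label{mart}
\end{gather}
where (\ref{spread}) holds for every function $f$ on $\mathcal{Y}$ (this is a set of $K$ linear equations).
\end{defi}
By (\ref{spread}), the net effect of the loop on the reduced complexes is that of transfers $z\to w$ with weights $\pi_{zw}$.
By (\ref{mart}), the transfers out of each $z$ split it into complexes that have $z$ as their mean.
For instance, if $A$ and $B$ are continuous, the loop $A+B\to2A$, $A+B\to2B$ is spreading and its reverse is not.

\begin{theo}[Loop law for mean fluxes]
For a flux vector with no null component the following are equivalent:
\begin{itemize}
\item[(i)] it is feasible on average;
\item[(ii)] it has a convex potential;
\item[(iii)] it contains no spreading loop.
\end{itemize}
When they hold, it is realized by an ensemble of at most $K\leq2N$ local states.
\end{theo}

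The only external tool is the theorem of Motzkin \cite{schrijver}:
the system $Ax>0$, $A'x=0$ has no solution if and only if
$\lambda^TA+\lambda'^TA'=0$ for some $\lambda\geq0$, $\lambda\neq0$, and some real $\lambda'$.
Without $A'$ this is the Gordan theorem.

\begin{side}
(i) $\Rightarrow$ (iii).
\end{side}
Take an ensemble with $Z(a_i)>Z(b_i)$ for all $i$.
We can suppose that all the $Z(y)$ are positive, since giving a small weight to one more state with large copy numbers
preserves the strict inequalities.
Then $\ln Z(y)=g^H\cdot y^H+\phi_{\hat y}$, with $\phi_z=\ln\langle m_z\rangle$.

Suppose that $({\bf k},\pi)$ is a spreading loop.
For each $z$ with $\sum_w\pi_{zw}>0$, put $\theta_w=\pi_{zw}/\sum_{w'}\pi_{zw'}$.
By (\ref{mart}) $z=\sum_w\theta_ww$, and all the $w$ involved have the same discrete part as $z$.
Hence $m_z=\prod_w m_w^{\theta_w}$ in every local state, and the H\"older inequality gives
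\begin{equation}
\label{holder}
\phi_z\leq\sum_w\theta_w\phi_w .
\end{equation}
Using $\mathbb{S}{\bf k}=0$ to cancel the terms in $g^H$, and (\ref{spread}) with $f=\phi$, we get
\begin{equation}
\label{clausius}
\sum_i k_i\ln\frac{Z(b_i)}{Z(a_i)}=\sum_{z\sim w}\pi_{zw}(\phi_w-\phi_z)\geq0 .
\end{equation}
The left-hand side is negative, a contradiction.

\begin{side}
(iii) $\Rightarrow$ (ii).
\end{side}
The system (\ref{down}), (\ref{conv}) is linear and homogeneous in $(h,\phi,\gamma)$.
If it has no solution, there are multipliers $k_i\geq0$ and $\pi_{zw}\geq0$, not all zero,
for which the weighted sum of the left-hand sides vanishes identically.
The coefficients of $\phi$ give (\ref{spread}), those of $\gamma_z$ give (\ref{mart}),
and those of $h$ give $\sum_ik_i(b_i^H-a_i^H)=0$.
Taking $f$ linear in (\ref{spread}) and using (\ref{mart}) we find $\sum_ik_i(\hat b_i-\hat a_i)=0$ as well, so $\mathbb{S}{\bf k}=0$.

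It remains to exclude ${\bf k}=0$.
In that case (\ref{spread}) with $f(z)=|z|^2$, together with (\ref{mart}), would give $\sum\pi_{zw}|w-z|^2=0$,
and all the multipliers would vanish.
Thus ${\bf k}$ is a spreading loop.

\medskip
The last implication rests on the fact that a large multiple of any strictly convex potential
is \emph{exactly} the logarithm of a mean activity.
\begin{lemm}
Let $(h,\phi,\gamma)$ satisfy (\ref{conv}).
There are $t>0$, $\mathcal{N}>0$, a volume $V$ and an ensemble of at most $K$ local states such that
$Z(y)=e^{t\Phi(y)}/\mathcal{N}$ for every complex $y$ of the network.
\end{lemm}
\begin{proof}
To each $z\in\mathcal{Y}$ associate the state $\omega_z$ with $g^H=th$, $g^C=t\gamma_z$ and $n=z^D$.
Since $m_z(\omega_z)>0$, we can define the $K\times K$ matrix
\begin{equation}
B_{wz}=e^{t(\phi_z-\phi_w)}\,\frac{m_w(\omega_z)}{m_z(\omega_z)} .
\end{equation}
Its diagonal entries are $1$, and the others are of three types.

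If $w\sim z$, then $B_{wz}=e^{-t\Delta_{zw}}$, where $\Delta_{zw}>0$ is the left-hand side of (\ref{conv}).
These entries do not depend on $V$.
If $w_\mu>z_\mu$ for some $\mu\in D$, then $B_{wz}=0$.
In the remaining case $w^D\leq z^D$ and $w^D\neq z^D$, and at fixed $t$ the entry is proportional to $V^s$,
with $s=\sum_{\mu\in D}(z_\mu-w_\mu)\geq1$.

Choosing first $t$ large and then $V$ small, we make all the off-diagonal entries smaller than $1/(3K)$.
Then $\|B-I\|_\infty<1/3$, and the equation $Bu={\bf 1}$ has the solution $u=\sum_{j\geq0}(I-B)^j{\bf 1}$,
with $|u_z-1|\leq1/2$ for all $z$.
In particular $u>0$, and we can give $\omega_z$ the probability
\begin{equation}
p_z=\frac{1}{\mathcal{N}}\,\frac{u_z\,e^{t\phi_z}}{m_z(\omega_z)},
\end{equation}
where $\mathcal{N}$ is the normalization. For every $w\in\mathcal{Y}$,
\begin{equation}
\langle m_w\rangle=\frac{e^{t\phi_w}}{\mathcal{N}}\sum_zB_{wz}u_z=\frac{e^{t\phi_w}}{\mathcal{N}} .
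\end{equation}
Taking $w=\hat y$ and multiplying by $e^{th\cdot y^H}$ gives the claim.
\end{proof}

\begin{side}
(ii) $\Rightarrow$ (i).
\end{side}
By the Lemma and (\ref{down}) there is an ensemble of at most $K$ states with $Z(a_i)>Z(b_i)$ for all $i$.
The constants $\kappa_i=v_i/[Z(a_i)-Z(b_i)]$ are positive and satisfy (\ref{mean}).
This completes the proof of the theorem. \qed

\medskip
The three pure cases form a hierarchy.
If all the species are homogeneous, there is one reduced complex and every closed loop is spreading:
this is the theorem of \cite{demartino,noor}.
If they are all continuous, a loop is forbidden when the distribution of its product complexes
is a mean-preserving spread of that of its reactant complexes, that is, dominates it in the convex order \cite{strassen}.
If they are all discrete, there are no transfers, the potential is arbitrary,
and the two distributions must coincide: only the directed cycles of the graph of complexes are forbidden.
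Copy numbers that follow a mixture of Poisson distributions count as continuous,
because the factorial moments in (\ref{act}) are then ordinary moments of the Poisson parameters.

The criterion is a linear program.
By homogeneity ``$>0$'' can be replaced with ``$\geq1$'' in (\ref{down}) and (\ref{conv}),
which are at most $N+K(K-1)$ inequalities in $|H|+K(1+|C|)$ unknowns.
A convex potential or a spreading loop is therefore found in polynomial time \cite{schrijver}.
It is simpler still if no complex holds more than two molecules of continuous species.
The vectors $z^C$ are then vertices or edge midpoints of the simplex spanned by $0$ and the vectors $2e_\mu$,
so the only possible splittings are
\begin{equation}
\label{bimol}
X\to\{\emptyset,\,2X\},\qquad X+Y\to\{2X,\,2Y\},
\end{equation}
each with equal weights.

A reaction that is active but has null mean flux is more delicate, because equalities can suppress the fluctuations.
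For example, $Z(\emptyset)=Z(X)=Z(2X)$ forces a continuous species $X$ to have zero variance.
In the absence of discrete species this case can be settled completely.
\begin{prop}[Null fluxes]
\label{null}
If $D=\emptyset$, the feasibility on average of an arbitrary flux vector is decided by at most $|C|+1$ linear programs,
in polynomial time. A feasible vector is realized by at most $2N$ local states.
\end{prop}
\begin{proof}
Call a subspace $L\subseteq\mathbb{R}^M$ \emph{frozen} if $\ell\cdot g$ is non-random
for every $\ell\in L$ and every ensemble that realizes ${\bf v}$.
We start from the span of the $H$ coordinates, which is frozen.
Given $L$, redefine $\hat y$ as the orthogonal projection of $y$ on $L^\perp$,
and take $\Phi(y)=h\cdot y+\phi_{\hat y}$ with $h\in L$ and $\gamma_z\in L^\perp$.
For $D=\emptyset$ the arguments above do not use the integrality of the reduced complexes.
They apply unchanged, with the local states $g=t(h+\gamma_z)$ in the Lemma.

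Consider the system (\ref{down}), (\ref{conv}), with equality in (\ref{down}) for the reactions with $v_i=0$.
If it has a solution, the Lemma gives an ensemble in which $Z(a_i)-Z(b_i)$ has the sign of $v_i$, zeros included,
and ${\bf v}$ is feasible.
Otherwise the Motzkin theorem gives $({\bf k},\pi)$ that satisfy $\mathbb{S}{\bf k}=0$, (\ref{spread}) and (\ref{mart}),
with $\pi\geq0$, with $k_i\geq0$ where $v_i>0$, and with $k_i$ real where $v_i=0$.
Moreover, one of the following cases occurs.

In the first, $k_i>0$ for some $i$ with $v_i>0$.
Any ensemble that realizes ${\bf v}$ would then violate (\ref{clausius}), so ${\bf v}$ is infeasible.

In the second, $k_i=0$ wherever $v_i>0$, and $\pi_{zw}>0$ for some pair $z,w$.
In any ensemble that realizes ${\bf v}$ the left-hand side of (\ref{clausius}) vanishes, so (\ref{holder}) is an equality at $z$.
The variables $e^{w'\cdot g}$ with $\pi_{zw'}>0$ are then almost surely proportional to each other.
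Since $z$ is a weighted mean of these $w'$, $(w-z)\cdot g$ is non-random.
We can thus enlarge $L$ by the nonzero vector $w-z\in L^\perp$ and repeat.

The second case can occur at most $|C|$ times.
Throughout, $L$ is spanned by coordinate vectors and differences of complexes, so the programs have polynomial size.
\end{proof}

We can now say exactly when the usual loop law can be applied to averaged data.
Let $\partial$ be the incidence matrix of the graph with vertices $\mathcal{Y}$ and edges $\hat a_i\to\hat b_i$, and put
\begin{equation}
\delta=\dim\ker\mathbb{S}-\dim(\ker\mathbb{S}\cap\ker\partial).
\end{equation}
For $H=\emptyset$ this is the deficiency of the network \cite{feinberg}.
\begin{coro}[Validity of the usual loop law]
\label{defic}
If $\delta=0$, no flux vector that is feasible on average contains a closed loop.
If $\delta>0$, there is a vector ${\bf v}\neq0$ with $\mathbb{S}{\bf v}=0$ that is feasible on average.
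\end{coro}
\begin{proof}
If $\delta=0$ every closed loop is spreading, with $\pi=0$, and we apply the theorem to the reactions with nonzero flux.

If $\delta>0$, take ${\bf r}\in\ker\mathbb{S}$ with $\partial{\bf r}\neq0$.
The solutions of (\ref{conv}) form an open set, which contains $\phi_z=|z|^2$, $\gamma_z=2z^C$.
Hence for one of them the vector with components $v_i=\Phi(a_i)-\Phi(b_i)$ is not orthogonal to ${\bf r}$.
Adding a linear function $\ell\cdot y$ to $\Phi$, and $\ell^C$ to each $\gamma_z$,
preserves (\ref{conv}) and changes ${\bf v}$ by $-\mathbb{S}^T\ell$.
We choose $\ell$ so that ${\bf v}$ becomes its orthogonal projection on $\ker\mathbb{S}$, which is not zero.
By the Lemma this vector is feasible on average.
\end{proof}

Definition \ref{feas}, like the usual one, asks for a state and not for the device that maintains it.
The ensembles of the theorem can nevertheless be produced dynamically, in the continuous case without any exchange of the fluctuating species.
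\begin{coro}[Pumped and stationary fluxes]
\label{pump}
(a) Let $D=\emptyset$, let the species in $H$ be chemostatted and let those in $C$ be confined in a well-mixed vessel.
Allow their standard potentials $g^\circ_\mu(\tau)$, $\mu\in C$, to vary periodically and piecewise continuously in time,
while the $\kappa_i$ stay constant.
The mean fluxes of the positive periodic solutions, over all choices of protocol and constants,
are exactly the vectors ${\bf v}$ that are feasible on average and balance every species in $C$.

(b) Let $C=\emptyset$, and suppose that the reactions conserve $\rho\cdot n$ for some $\rho>0$.
Every feasible ${\bf v}$ with no null component is the stationary mean flux of a finite irreducible master equation,
made of the reactions and of further reversible jumps that represent a driven environment.
\end{coro}
\begin{proof}
(a) The average over a period defines an ensemble, and periodicity gives $\mathbb{S}^C{\bf v}=0$,
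where $\mathbb{S}^C$ consists of the rows in $C$.
Conversely, take a finite ensemble that realizes ${\bf v}$ (Proposition \ref{null}).
Let $g(\tau)$ visit its states in turn, spending a time $p_z\tau_0$ in $\omega_z$,
and let ${\bf J}(\tau)$ be the resulting net rates. For any $c(0)>0$ put
\begin{equation}
c(\tau)=c(0)+\int_0^\tau\mathbb{S}^C{\bf J}(\tau')\,d\tau' .
\end{equation}
This function has period $\tau_0$ because $\mathbb{S}^C{\bf v}=0$, and it is positive if $\tau_0$ is small.
It solves the rate equations for the protocol $g_\mu^\circ(\tau)=g_\mu(\tau)-\ln c_\mu(\tau)$, and its mean flux is ${\bf v}$.

(b) The ensemble of the theorem lies in a finite set $\{n:\rho\cdot n\leq\text{const}\}$, which the reactions leave invariant.
Perturb it into a distribution $P>0$ on this set, preserving $Z(a_i)>Z(b_i)$, and fix the $\kappa_i$ by (\ref{mean}).
Let $Q(n,n')$ be the one-way probability flow from $n$ to $n'\neq n$ due to the reactions, and take $R>\max Q$.
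Add jumps $n\to n'$ with rates $[R-Q(n,n')]/P(n)$.
The total flow from any state to any other is then $R$, so $P$ is the unique stationary distribution.
\end{proof}
In part (a) the constancy of the $\kappa_i$ means that the energies of the transition states are fixed.
For a closed vessel ($H=\emptyset$), the two corollaries show that a mean flux can be pumped, for suitable $\kappa_i$,
\emph{if and only if} the deficiency is positive, and Proposition \ref{null} decides which fluxes can.
Unimolecular networks have deficiency zero, which gives back the no-pumping theorem \cite{rahav}.
No claim is made about the stability of the periodic solutions.

For a single well-mixed state, bounds on the concentrations only add linear inequalities on $g$ \cite{henry}.
For mean fluxes the situation is different, and no polynomial criterion can include such bounds unless P $=$ NP.
The argument is akin to the hardness of correlation polytopes \cite{pitowsky}.
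\begin{prop}[Bounded concentrations]
Let $D=\emptyset$, prescribe the activities of two homogeneous species,
and require $x_\mu=e^{g_\mu}\leq1$ for all $\mu\in C$ in every local state.
Deciding feasibility on average is then NP-hard, even for bimolecular networks.
\end{prop}
\begin{proof}
We reduce from graph 3-coloring, which is NP-complete \cite{garey}.
Given a graph with $p\geq1$ vertices and $q$ edges, put $\epsilon=1/(6p+3q)$.
Take continuous species $X_{j\alpha}$, one for each vertex $j$ and color $\alpha=1,2,3$,
and homogeneous species $U$ and $W$ with activities $1/3-\epsilon$ and $\epsilon$.
Require unit flux in the reactions $X_{j\alpha}\to U$, in $W\to X_{j\alpha}+X_{j\beta}$ for $\alpha<\beta$,
and in $W\to X_{j\alpha}+X_{l\alpha}$ for each edge $jl$.
Feasibility means that $\langle x_{j\alpha}\rangle>1/3-\epsilon$,
and that the product of the activities of each listed pair has mean less than $\epsilon$.

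Given a proper coloring, permute the three colors uniformly at random.
Set $x_{j\alpha}=1$ if $j$ has color $\alpha$, and $x_{j\alpha}=\epsilon/2$ otherwise.
All the inequalities hold.

Conversely, draw $x$ from a feasible ensemble, and then give each color $\alpha$ to each vertex $j$ independently with probability $x_{j\alpha}$.
The probability that $j$ gets no color is at most
\begin{equation}
1-\sum_\alpha\langle x_{j\alpha}\rangle+\sum_{\alpha<\beta}\langle x_{j\alpha}x_{j\beta}\rangle<6\epsilon ,
\end{equation}
and the probability that the ends of a given edge share a color is less than $3\epsilon$.
Since $(6p+3q)\epsilon=1$, with positive probability none of these events occurs.
Keeping one color for each vertex then gives a proper coloring.
\end{proof}

As a first example, we show that the usual loop law fails already for a well-mixed stochastic network
with constant chemostats and no other environment. Take the reversible reactions
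\begin{align}
A+B&\to2A, & F+2A&\to A+B+W,\nonumber\\
A+B&\to2B, & F+2B&\to A+B+W,
\end{align}
with $A$ and $B$ discrete, $n_A+n_B=2$, and $\kappa_i=1$.
Let $g_A=g_B=g_W=0$ and $e^{g_F}=x$.
The state $(1,1)$ jumps to each of $(2,0)$ and $(0,2)$ at rate $2$, and each of them jumps back at rate $2+2x$.
Hence $P(2,0)=P(0,2)=1/(3+x)$ and $P(1,1)=(1+x)/(3+x)$, and all four mean fluxes equal $(x-1)/(x+3)$.
For $x>1$ the two reactions on the left run as a closed loop that involves no chemostat.
The second law is respected, since the other two reactions consume $F$ to maintain the correlations between $A$ and $B$.
This loop would be spreading if $A$ and $B$ were continuous, so no mixture of Poisson distributions can sustain it.

As a second example we take loop 5 of the list found in \cite{demartino} for the {\it E. coli} model iJR904 \cite{reed},
namely ADK3 $-$ ADK1 $+$ NDPK1:
\begin{align}
\mathrm{AMP}+\mathrm{GTP}&\to\mathrm{ADP}+\mathrm{GDP},\nonumber\\
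2\,\mathrm{ADP}&\to\mathrm{AMP}+\mathrm{ATP},\label{adk}\\
\mathrm{ATP}+\mathrm{GDP}&\to\mathrm{ADP}+\mathrm{GTP}.\nonumber
\end{align}
Loop 6 of the same list is its reverse, and the usual law forbids both.
We consider these three reactions on their own, in the mass action regime.
If only ADP fluctuates, and does so continuously, the reduced reactions of loop 5 are $0\to1$, $2\to0$ and $0\to1$.
Their net effect is to merge the complexes $0$ and $2$ into two copies of $1$, so loop 5 is not spreading and is feasible.
For instance, let the activity of ADP be $1$ or $3$ with equal probability,
those of GTP and GDP be $1$, and those of AMP and ATP be $2.1$.
The three differences $Z(a_i)-Z(b_i)$ are $0.1$, $0.59$ and $0.1$.
In general, with $x$ the activity of ADP, the apparent affinity of the loop is
\begin{equation}
\sum_i\ln\frac{Z(a_i)}{Z(b_i)}=\ln\frac{\langle x^2\rangle}{\langle x\rangle^2}.
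\end{equation}
Loop 6, instead, is spreading ($\pi_{10}=\pi_{12}=1$), and no continuous fluctuation of ADP alone can drive it.
Other choices of the fluctuating species are collected in Table \ref{tab}.
If only ATP fluctuates, both loops close on the reduced complexes.
If ADP is discrete, or all five species are continuous, they do not close and none of the splittings (\ref{bimol}) is available.

\begin{table}
\begin{center}
\begin{tabular}{| l | c | c |}
\hline
Fluctuating species & Loop 5 & Loop 6 \\
\hline
none & forbidden & forbidden \\
ATP, continuous or discrete & forbidden & forbidden \\
ADP, continuous & feasible & forbidden \\
ADP, discrete & feasible & feasible \\
all five, continuous & feasible & feasible \\
\hline
\end{tabular}
\caption{Feasibility on average of the nucleotide loop (\ref{adk}) and of its reverse, numbered as in \cite{demartino}.
The species that are not listed in a row are homogeneous.}
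\label{tab}
\end{center}
\end{table}

\section*{Conclusions}
In this article it was proved that nonzero mean fluxes of a mass action network are feasible
if and only if they contain no spreading loop, or equivalently if and only if they descend a convex potential on the complexes.
The duality between loops and potentials thus survives without well-mixing, stationarity or large copy numbers,
but the class of potentials widens and the class of forbidden loops narrows.
Since a loop and its reverse need no longer share the same fate, the direction of a measured loop carries information on the fluctuations that drive it.
For energy balance analysis, the result tells which loops can safely be removed from averaged data
once the fluctuating species are specified, and the test is still a linear program.

The theorem ranges over all ensembles and all rate constants.
It does not say which ensemble a given environment produces,
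and its construction may call for large fluctuations and small volumes.
Saturating enzymes are covered only if they are resolved into elementary steps,
and active reactions with null mean flux were treated completely only in the absence of discrete species.
It would be interesting to determine which of the feasible loops a network can sustain by its own noise at fixed chemostats,
as in the first example, and the least dissipation needed to do so.

\end{document}
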